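# Exact weak-coupling equation of state of Rashba spin-orbit coupled Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a three-dimensional Fermi gas with Rashba spin-orbit coupling, a perpendicular Zeeman field and a contact attraction. When the lower band has a ring of minima, a weak attraction binds pairs with an exponentially small energy $\varepsilon_b$, and a complete BEC-BCS crossover takes place at Fermi energies of order $\varepsilon_b$. Starting from the full many-body Hamiltonian, we prove that mean-field theory is asymptotically exact throughout this crossover, at zero and nonzero temperature and uniformly in the zero-range limit. We obtain the pressure, the density and the contact. We also show that below the mean-field critical temperature the pair field is coherent over any fixed number of pair sizes.

## I. Introduction

Synthetic spin-orbit (SO) coupling has been realized in atomic Fermi gases [1]. The Rashba form is of special interest because it produces a ring of single-particle ground states. The density of states then stays finite at the band bottom [2], two atoms bind at any scattering length [3], and a BEC-BCS crossover occurs even for weak attraction [4,5]. Jiang, Liu, Hu and Pu [6] showed that this bound state survives a Zeeman field as long as the ring does. They worked out the many-body problem in mean-field theory and left the effect of fluctuations open.

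Fluctuations have since been included through Gaussian and $T$-matrix approximations [7]. These come without error bounds, and the Gaussian theory can fail even qualitatively [8]. Quantum Monte Carlo results are available in two dimensions [9]. On the rigorous side, BCS theory is known to be exact for reduced Hamiltonians, in which only pairs of zero total momentum interact [10,11]. For the zero-range gas without SO coupling, Goto [12] recently proved stability and found the leading low-density energy at positive scattering length. To our knowledge, the equation of state of the Rashba gas across its crossover has not been derived from the many-body Hamiltonian.

In this paper we derive it in the limit $a_s\to0^-$, for every Zeeman field that preserves the ring. The result coincides with the mean-field equation of state of a two-dimensional Fermi gas [13], although that formula is not exact for a real two-dimensional gas [14]. The physical reason is familiar from renormalization-group and $1/N$ arguments [15]: an extended manifold of low-energy states acts like a large number of flavors. A proof must overcome two further difficulties. The interaction has to be renormalized precisely enough to fix the prefactor of an exponentially small scale. In addition, the Zeeman field breaks time-reversal symmetry, and spin is not conserved, so the positivity argument of Ref. [12] does not apply as it stands.

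Section II introduces the model and the tools. Section III treats the two-body problem. The many-body result is stated and proved in Sec. IV, and Sec. V concludes. Three estimates are collected in the appendices.

## II. Physical model and general technique

### A. Model Hamiltonian

We set $\hbar=m=k_B=1$ and take the Rashba constant $\lambda=1$. The ring exists for Zeeman fields $0\le h<1$. We fix such a field and write
$$s=\sqrt{1-h^2},\qquad \nu=\frac1{2\pi},\qquad \int_k=\int\frac{d^3k}{(2\pi)^3}.$$
In a periodic box of volume $V$, the Hamiltonian of Ref. [6] is
$$H=\sum_k c_k^\dagger\hat\varepsilon_kc_k-g\int dx\,B^\dagger(x)B(x),\qquad B=\psi_\downarrow\psi_\uparrow, \tag{1}$$
$$\hat\varepsilon_k=\frac{k^2+1+h^2}{2}+h\sigma_z+k_y\sigma_x-k_x\sigma_y,\qquad \psi(x)=\frac1{\sqrt V}\sum_kf_ke^{ik\cdot x}c_k . \tag{2}$$
Energies, including the chemical potential $\mu$, are measured from the band bottom. The contact interaction is regularized by $f_k=f(|k|/\Lambda)$, where $0\le f\le1$ is smooth, equals 1 on $[0,1]$ and vanishes beyond 2. The coupling is fixed by the scattering length,
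$$\frac1g=-\frac1{4\pi a_s}+\int_k\frac{f_k^4}{k^2}. \tag{3}$$
We always take $V\to\infty$ first and replace momentum sums by integrals. Our statements hold for both the upper and the lower limit in $V$.

The two bands are
$$e_{k\pm}=\tfrac12\left[k_z^2+(r\pm1)^2\right],\qquad r=\sqrt{h^2+k_\perp^2}, \tag{4}$$
and we abbreviate $e_k=e_{k-}$. The ring is $k_\perp=s$, $k_z=0$. Since $d^3k=r\,dr\,d\varphi\,dk_z$, the lower band has density of states exactly $\nu$ for $e<(1-h)^2/2$. At all energies, each band has density of states at most $\nu(1+\sqrt{2e})$.

For two spinors let $X\wedge Y=X_\downarrow Y_\uparrow-X_\uparrow Y_\downarrow$. This product is symmetric for anticommuting fields, and $B=\frac12\psi\wedge\psi$. Unit spinors with Bloch vectors $n,n'$ satisfy $|u\wedge u'|^2=(1-n\cdot n')/2$. The band spinors $u_{k\pm}$ have Bloch vectors $\pm(k_y,-k_x,h)/r$. Hence, with $s_k=k_\perp/r$,
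$$|u_{-k,\alpha}\wedge u_{k\beta}|^2=\begin{cases}s_k^2,&\alpha=\beta,\\ 1-s_k^2,&\alpha\ne\beta.\end{cases} \tag{5}$$
Near the ring, $s_k=s+O(\sqrt{e_k})$ and $|u_{k-}\wedge u_{k'-}|^2\le s^2+O(\sqrt{e_k}+\sqrt{e_{k'}})$.

### B. Operator inequalities for the pair field

For operator-valued functions we write
$$|Z|^2=\int dx\,Z^\dagger Z,\qquad (\Phi,Z)=\int dx\,(\Phi^\dagger Z+Z^\dagger\Phi),\qquad Z_q=\frac1{\sqrt V}\int dx\,e^{-iq\cdot x}Z .$$
Let $X,Y$ be single components of translation-covariant fields, linear in annihilation operators. The weight $w(X)=\{X(x),X^\dagger(x)\}$ is a number, and $XX^\dagger\le w(X)$. Expanding $|\omega^{1/2}Y-\omega^{-1/2}X^\dagger\Phi|^2\ge0$ gives, for any operators $\Phi(x)$ and any $\omega>0$,
$$(\Phi,XY)\le\omega|Y|^2+\frac{w(X)}\omega|\Phi|^2 . \tag{6}$$

We need three consequences. First, let $X,Y$ be spinor fields obtained by restricting $\psi$ to sets of modes. Let $N_Y$ count the atoms in the modes of $Y$, and let $v_X=\int_k1$ be the momentum volume of $X$. Then
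$$(\Phi,X\wedge Y)\le\omega N_Y+\frac{2v_X}\omega|\Phi|^2 . \tag{7}$$

Second, let two scalar fields have the same weight $w$, and let $m$ be a number. Splitting $XY=-YX$ into two parts in the ratio $\omega:\omega'$ gives
$$(\Phi,mXY)\le\omega|X|^2+\omega'|Y|^2+\frac{|m|^2w}{\omega+\omega'}|\Phi|^2 . \tag{8}$$

Third, let $\Psi=V^{-1/2}\sum_je^{ik_j\cdot x}v_jc_j$ contain finitely many orthonormal modes. Assume that the spinors $v_j\neq0$ of distinct modes with equal momentum are orthogonal. Then, for any $\omega_j>0$,
$$(\Phi,\Psi_\downarrow\Psi_\uparrow)\le\sum_j\omega_jc_j^\dagger c_j+\frac1{4V}\sum_j\frac{|v_j|^4}{\omega_j}\,|\Phi|^2 . \tag{9}$$
To prove this, multiply mode $j$ by $e^{-t|v_j|^2/\omega_j}$ and call the resulting field $\Psi^t$. We have
$$\Psi_\downarrow\Psi_\uparrow=\int_0^\infty dt\,\big(\dot\Psi^t_\uparrow\Psi^t_\downarrow-\dot\Psi^t_\downarrow\Psi^t_\uparrow\big).$$
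Apply Eq. (6) with $\omega=2$ to both terms. The integrals $2\int dt\sum_\sigma|\Psi^t_\sigma|^2$ and $\frac12\int dt\sum_\sigma w(\dot\Psi^t_\sigma)$ give the two sums in Eq. (9).

Without SO coupling, Eq. (9) yields stability bounds of the kind proved by other means in Ref. [12]. Here it allows us to remove many energy scales at once.

### C. Kinematics near the ring

Let $n_\varphi=(\cos\varphi,\sin\varphi,0)$. For small $\omega$, the condition $e_k\le\omega$ implies $k=sn_\varphi+O(\sqrt\omega)$.

Take two such momenta, with azimuths $\phi\pm\beta$ and $|\beta|\le\pi/2$. Their sum is $q=2s\cos\beta\,n_\phi+O(\sqrt\omega)$. Thus $q$ fixes $|\beta|$ up to $O(\omega^{1/4})$ and $\phi$ up to $O(\sqrt\omega/|q|)$. The unordered pair of azimuths is therefore determined to within
$$C\left(\sqrt\omega/|q|+\omega^{1/4}\right), \tag{10}$$
where $C$ depends only on $h$. In particular,
$$\int_k\mathbf 1(e_k\le\omega,\ e_{q-k}\le\omega)\le C\omega\left(\sqrt\omega/|q|+\omega^{1/4}\right). \tag{11}$$

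Now divide the azimuth into an even number of equal sectors of width $\theta$. Call two sectors *collinear* if one equals or adjoins the other or its opposite. If $p$ is a difference of two such momenta in one sector, then $|p_z|,|p\cdot n_\phi|\le C\sqrt\omega$ for some $\phi$ in that sector. If this holds for two sectors that are not collinear, the two angles obey $|\sin(\phi-\phi')|\ge\sin\theta$, and so
$$|p|\le C\sqrt\omega/\theta . \tag{12}$$

## III. Results on the two-body problem

The bound-state equation of Ref. [6] for a pair at rest can be written as
$$\frac1g=\int_k\pi_k(\varepsilon_b),\qquad \pi_k(z)=\frac{f_k^4}2\sum_{\alpha\beta}\frac{|u_{-k,\alpha}\wedge u_{k\beta}|^2}{e_{k\alpha}+e_{k\beta}+z}. \tag{13}$$
By Eq. (5),
$$\pi_k(z)=\frac{f_k^4}{e_{k+}+e_{k-}+z}\left[1+\frac{4k_\perp^2}{(2e_{k+}+z)(2e_{k-}+z)}\right]. \tag{14}$$
The integral in Eq. (13) decreases with $z$ and diverges as $z\to0$. There is thus a unique binding energy $\varepsilon_b>0$, which tends to zero as $a_s\to0^-$.

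Since $\pi_k-f_k^4/k^2=O(k^{-4})$, removing the cutoff from Eqs. (3) and (13) costs $O(1/\Lambda)$. After integrating over $k_z$, we have up to this error
$$\frac2{|a_s|}=\lim_{R\to\infty}\left\{\int_h^Rdr\left[\sum_\pm\frac{r-h^2/r}{\sqrt{(r\mp1)^2+\varepsilon_b}}+\frac{2h^2}{r\sqrt{r^2+1+\varepsilon_b}}\right]-2R\right\}.$$
For large $R$ and small $\varepsilon_b$ the three integrals are, up to vanishing terms,
$$s^2\ln\frac{4(1-h)R}{\varepsilon_b}+R-2+h+h^2\ln(hR),$$
$$R-h-h^2\ln\frac Rh-s^2\ln\frac R{1+h},\qquad 2h^2\ln\frac{1+\sqrt{1+h^2}}h .$$
Adding them, we find as $a_s\to0^-$ and $\Lambda\to\infty$
$$\varepsilon_b=[4s^2+o(1)]\exp\left\{-\frac2{s^2}\left[\frac1{|a_s|}+1-h^2\ln\left(1+\sqrt{1+h^2}\right)\right]\right\}. \tag{15}$$
At $h=0$ this is the known result [3,5]. The size of a pair is of order $\varepsilon_b^{-1/2}$.

## IV. Results on the many-body problem

### A. Equation of state and pair correlations

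Let $P=(T/V)\ln\mathrm{Tr}\,e^{-(H-\mu N)/T}$ be the exact pressure and $n$ the exact density. At $T=0$ we use the finite-volume limit $T\to0$. With $\xi=e-\mu$ and $E=\sqrt{\xi^2+\Delta^2}$, define
$$\Omega(\Delta)=\nu\int_0^\infty de\left[\frac{\Delta^2}{2(2e+\varepsilon_b)}-\frac{E-\xi}2-T\ln\left(1+e^{-E/T}\right)\right],\qquad P_0=-\min_{\Delta\ge0}\Omega . \tag{16}$$
The derivative
$$\frac{\partial\Omega}{\partial\Delta^2}=\frac\nu2\int_0^\infty de\left[\frac1{2e+\varepsilon_b}-\frac{\tanh(E/2T)}{2E}\right] \tag{17}$$
increases strictly to $+\infty$ with $\Delta$. The minimizer $\Delta_*$ is therefore unique. It is the zero of Eq. (17) if there is one, and vanishes otherwise.

**Theorem.** *Fix $0\le h<1$, $\mu/\varepsilon_b\in\mathbb R$ and $T/\varepsilon_b\ge0$. After $V\to\infty$, let $a_s\to0^-$ and $\Lambda\to\infty$, with no relation between the two. Then*
$$P=P_0+o(\varepsilon_b^2),\qquad n=\frac{\partial P_0}{\partial\mu}+o(\varepsilon_b). \tag{18}$$
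*Moreover, for every fixed $R$, uniformly in $|x|\le R\,\varepsilon_b^{-1/2}$,*
$$g^2\langle B^\dagger(x)B(0)\rangle=\frac{\Delta_*^2}{1-h^2}+o(\varepsilon_b^2). \tag{19}$$

Both $P_0/\varepsilon_b^2$ and $\Delta_*/\varepsilon_b$ depend only on the two fixed ratios. The cutoff may be removed first, so the zero-range gas is included. At $x=0$, Eq. (19) gives Tan's contact $\mathcal C$ [16].

At $T=0$ and $\mu>-\varepsilon_b/2$, the integrals give $\Delta_*^2=\varepsilon_b(\varepsilon_b+2\mu)$ and $P_0=\frac\nu2(\mu+\varepsilon_b/2)^2$ [13]. Let $\varepsilon_F=n/\nu$, which is $2\pi\hbar^4n/(m^2\lambda)$ in ordinary units. The energy per atom and the contact of the exact ground state are then
$$\frac{\langle H\rangle}N=\frac{\varepsilon_F-\varepsilon_b}2+o(\varepsilon_b),\qquad \mathcal C=\frac{2\varepsilon_F\varepsilon_b}{1-h^2}+o(\varepsilon_b^2). \tag{20}$$
These hold at every fixed $\varepsilon_F/\varepsilon_b>0$, from the BEC side to the BCS side.

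The rest of this section proves the theorem. We use a small number $\eta$, a large number $W$, and the energy $\tau=W\varepsilon_b$. The limit of the theorem is taken first, and $o(\cdot)$ refers to it. Afterwards we send $W\to\infty$, and finally $\eta\to0$. Constants $C,c$ may depend on $h$, $\mu/\varepsilon_b$ and $T/\varepsilon_b$. A constant $C_\eta$ may also depend on $\eta$, and $C_W$ on both $\eta$ and $W$.

### B. Lower bound on the pressure

Let $D=\Delta_*/s$. Dropping the negative term $-g|B-D/g|^2$ from $H$ leaves the quadratic Hamiltonian diagonalized in Ref. [6]. Hence
$$P\ge\int_k\Big[\frac{E_++E_-}2-\bar\xi-D^2\pi_k(\varepsilon_b)+T\sum_\pm\ln\big(1+e^{-E_\pm/T}\big)\Big]. \tag{21}$$
Here $\xi_\pm=e_{k\pm}-\mu$, $\bar\xi=(\xi_++\xi_-)/2$, $D_k=Df_k^2$, and
$$E_\pm^2=\bar\xi^2+r^2+D_k^2\pm2\sqrt{r^2\bar\xi^2+h^2D_k^2}.$$
With $Y=\xi_+\xi_-+D_k^2$, this implies
$$E_+E_-=\sqrt{Y^2+4D_k^2k_\perp^2},\qquad (E_++E_-)^2=4\bar\xi^2+4D_k^2+2(E_+E_--Y). \tag{22}$$

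For $e_k>\tau$, we expand Eq. (22), use $k_\perp^2\le C\xi_+$, and compare with Eq. (14):
$$\tfrac12(E_++E_-)-\bar\xi=D^2\pi_k(\varepsilon_b)\,[1+O(\varepsilon_b/e_k)].$$
Since $\pi_k\le C/e_k$, this region contributes at least $-C\varepsilon_b^2/W$.

For $e_k\le\tau$, we have $\xi_+\to2$, $\bar\xi\to1$ and $k_\perp\to s$ uniformly. Equation (22) gives $E_-=E+o(\varepsilon_b)$ and $\frac12(E_++E_-)-\bar\xi=\frac12(E-\xi)+o(\varepsilon_b)$. This region reproduces $-\Omega(\Delta_*)$ with the integral cut at $\tau$. Letting $W\to\infty$ proves
$$P\ge P_0-o(\varepsilon_b^2). \tag{23}$$

### C. Elimination of the high-energy modes

From now on $\Phi=gB$. To obtain correlations together with the pressure, we consider
$$H_J=H-\sum_qJ_q\Phi_q^\dagger\Phi_q,\qquad J_q=J_0+c_0\delta^4\,\mathbf 1(|q|>\delta\sqrt{\varepsilon_b}),$$
where $|J_0|\le1$, $0<\delta\le1$, and $0<c_0\le1$ is fixed in Appendix C. We shall show that its pressure obeys
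$$P[J]\le-\min_\Delta\left[\Omega(\Delta)-J_0\Delta^2/s^2\right]+o(\varepsilon_b^2). \tag{24}$$
The pressure increases with $T$, the right side is continuous at $T=0$, and $c_0$ can be chosen uniformly as $T/\varepsilon_b\to0$. We may therefore assume $T>0$.

The first step trades high-energy kinetic energy for a renormalized coupling, in the spirit of Dyson's lemma for repulsive gases [17]. Divide momentum space into four regions,
$$L:\ e_k\le\tau,\qquad I:\ \tau<e_k\le\eta,\qquad M:\ \eta<e_k\le1/\eta,\qquad U:\ e_k>1/\eta .$$
For large $\Lambda$, $f_k=1$ outside $U$. Write $\psi=\psi_L+\psi_I+\psi_++\psi_M+\psi_U$. The fields $\psi_L,\psi_I$ contain the lower band only, $\psi_+$ is the upper band over $L\cup I$, and $\psi_M,\psi_U$ contain both bands.

We call the modes of $\psi_L$ *low* and denote their annihilation operators by $d_k$. Every other mode $j$ is *high* and has energy $e_j>\tau$. We split this energy as
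$$e_j=\omega_j+2\varrho_j,\qquad \varrho_j=\eta\,\tau^{3/4}e_j^{1/4}+\eta^2\,\mathbf 1(e_j>\eta).$$
Then $\omega_j\ge(1-4\eta)e_j$, and the bound on the density of states gives
$$\frac1V\sum_{\rm high}\left(\frac1{\omega_j}-\frac1{e_j}\right)\le C\int_\tau^\infty de\,(1+\sqrt e)\frac{\varrho(e)}{e^2}\le C\eta . \tag{25}$$

We further cut $M$ into cells $Q$ by a fine cubic grid that has a vertex at the origin and depends only on $\eta$. The cells come in opposite pairs $\pm Q$. With $B_X=\frac12\psi_X\wedge\psi_X$,
$$B=B_L+B_I+B_U+\sum_{\{Q,-Q\}}\psi_{-Q}\wedge\psi_Q+\sum_{i=0}^4R_i , \tag{26}$$
where
$$R_0=(\psi_L+\psi_I+\tfrac12\psi_+)\wedge\psi_+,\qquad R_1=\psi_L\wedge\psi_I,\qquad R_2=(\psi_L+\psi_I+\psi_+)\wedge(\psi_M+\psi_U),$$
$$R_3=\psi_M\wedge\psi_U,\qquad R_4=\tfrac12\sum_Q\psi_{M\setminus(-Q)}\wedge\psi_Q .$$
The interaction equals $|\Phi|^2/g-(\Phi,B)$. We estimate the contribution to $(\Phi,B)$ of every term except $B_L$. Let $n_j=c_j^\dagger c_j$ and take $W\ge1/\eta$.

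*(i) Region $I$.* The product $\psi_{I\downarrow}\psi_{I\uparrow}$ is unchanged if the up component is multiplied by $[(1+h)/(1-h)]^{1/4}$ and the down component is divided by the same factor. The rescaled band spinors have
$$|v_k|^2=(1-h^2/r)/s=s+O(\sqrt{e_k}).$$
Thus $|v_k|^4/(4e_k)\le\pi_k(\varepsilon_b)+C(e_k^{-1/2}+\varepsilon_b/e_k^2)$. Equations (9) and (25) give, for $X=I$,
$$(\Phi,B_X)\le\sum_{j\in X}\omega_jn_j+\Big[\int_{k\in X}\pi_k(\varepsilon_b)+C\sqrt\eta\Big]|\Phi|^2 . \tag{27}$$

*(ii) Region $U$.* We use Eq. (9) with $v_j=f_ku_{k\pm}$, omitting modes with $f_k=0$. The identity
$$\frac{f_k^4}4\left(\frac1{e_{k+}}+\frac1{e_{k-}}\right)-\pi_k(0)=\frac{f_k^4h^2}{e_{k+}e_{k-}(e_{k+}+e_{k-})}$$
shows that the ultraviolet divergence is matched exactly. Its right side integrates over $U$ to at most $C\eta^{3/2}$. Also $\pi_k(0)-\pi_k(\varepsilon_b)\le C\varepsilon_b/e_k^2$. Hence Eq. (27) holds for $X=U$, uniformly in $\Lambda$.

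*(iii) Opposite cells.* Choose $k_Q\in Q$ with $k_{-Q}=-k_Q$, and expand $\psi_Q$ in the constant spinors $u_{k_Q\pm}$. Apply Eq. (8) to each of the four products in $\psi_{-Q}\wedge\psi_Q$, using the energies $(1-5\eta)e_{k_Q\pm}$.

For a fine enough grid, $(1-5\eta)\hat\varepsilon_{k_Q}\le(1-4\eta)\hat\varepsilon_k$ on $Q$. The kinetic cost is therefore at most $\sum_{j\in M}\omega_jn_j$. By Eq. (13), the coefficient of $|\Phi|^2$ is $(1-5\eta)^{-1}$ times a Riemann sum for $\int_M\pi_k(0)$. This integral is at most $C/\sqrt\eta$. The sum over opposite cells is thus bounded by the right side of Eq. (27) with $X=M$.

*(iv) The term $R_0$.* The modes of $\psi_+$ have $e_j\ge1/2$, so $\omega_j\ge1/4$. The first factor has momentum volume $\nu\eta$. Equation (7) gives
$$(\Phi,R_0)\le\sum_{j\in+}\omega_jn_j+C\eta|\Phi|^2 .$$

*(v) The interface terms.* Split $\Phi=\Phi_<+\Phi_>$ at the wave number $q_0=\eta^2\sqrt\tau$. Only pairs with $|k+k'|\le q_0$ contribute to $(\Phi_<,R_i)$. In that expression we may restrict the first factor of $R_i$ to a boundary layer of thickness $q_0$.

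Since $\sqrt{2e_k}$ has Lipschitz constant 1, the layer for $R_1$ has volume at most $C\eta^2\tau$. Applying Eq. (7) with $\omega=\eta\tau/2$ to $\Phi_<$ and $\Phi_>$ separately gives
$$(\Phi,R_1)\le\eta\tau N_I+C\eta|\Phi_<|^2+C_\eta|\Phi_>|^2 .$$
For $R_2,R_3,R_4$ the layers have volume $o(1)$. With $\omega=\eta^2/6$,
$$(\Phi,R_2+R_3+R_4)\le\eta^2N_{M\cup U}+o(1)|\Phi_<|^2+C_\eta|\Phi_>|^2 .$$
These two kinetic costs add up to at most $\sum_{\rm high}\varrho_jn_j$.

We now add (i)–(v) and use $1/g=\int_k\pi_k(\varepsilon_b)$. The integrals over $I$, $M$ and $U$ cancel. The remaining integral over $L$ equals $\Pi_L+o(1)$, with
$$\Pi_L=\frac{\nu s^2}2\int_0^\tau\frac{de}{2e+\varepsilon_b}=\frac{\nu s^2}4\ln(1+2W).$$
What is left of the interaction is at least $\sum_qG_q^{-1}\Phi_q^\dagger\Phi_q-(\Phi,B_L)$, where
$$G_q^{-1}=\Pi_L-J_q-C\sqrt\eta-C_\eta\mathbf 1(|q|>q_0). \tag{28}$$
For large $W$ we have $c/\ln W\le G_q\le C/\ln W$. Let $b_q$ be the Fourier components of $B_L$. Completing the square in $\Phi_q$ yields
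$$H_J-\mu N\ge H_L+\sum_{\rm high}(\varrho_j-\mu)n_j,\qquad H_L=\sum_{k\in L}(e_k-\mu)d_k^\dagger d_k-\sum_qG_qb_q^\dagger b_q . \tag{29}$$

The high modes are now free. For large $W$ their pressure is at most
$$CT\tau\int_1^\infty dy\,(1+\sqrt y)\,e^{-\eta\tau y^{1/4}/2T}.$$
After division by $\varepsilon_b^2$, this vanishes as $W\to\infty$. It remains to bound the grand potential $\mathcal F_L$ of $H_L$ from below.

### D. Suppression of fluctuations

Divide $L$ into sectors $l$ of a fixed width $\theta\le W^{-2}$. Write $\psi_L=\sum_l\psi_l$ and $\rho_{l\sigma}=\psi_{l\sigma}^\dagger\psi_{l\sigma}$. Let $q_1=C\sqrt\tau/\theta$, with $C\ge1$ as in Eq. (12).

For $|q|>q_1$ and $\tau^{1/4}\le\theta$, Eq. (10) shows that at most $C$ pairs of sectors contribute to $b_q$. This is the bounded-overlap property used in Fourier analysis by Fefferman and Córdoba [18]. The Cauchy-Schwarz inequality and Parseval's identity give
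$$\sum_{|q|>q_1}b_q^\dagger b_q\le C\sum_{ll'}|\psi_{l\downarrow}\psi_{l'\uparrow}|^2 .$$
The collinear pairs contribute at most $C\theta\tau N_L\le C\varepsilon_b^2V$, because $w(\psi_{l\downarrow})\le C\theta\tau$ and $N_L\le C\tau V$. Every other term equals $\int\rho_{l\downarrow}\rho_{l'\uparrow}$. By Eq. (12),
$$\sum_{|q|>q_1}b_q^\dagger b_q\le C\varepsilon_b^2V+C\sum_{ll'}{}'\sum_{|p|\le q_1}\rho_{l\downarrow,p}^\dagger\,\rho_{l'\uparrow,p}, \tag{30}$$
where the prime excludes collinear pairs.

The interaction is now controlled by the operators $b_q$ and $\rho_{l\sigma,q}$ with $|q|\le q_1$. Let $A_i$ run over their Hermitian real and imaginary parts. There are at most $C_W\varepsilon_b^{3/2}V$ of these, far fewer than the $\nu\tau V$ fermion modes. We exploit this by a version of the approximating-Hamiltonian method [10].

Let $\mathcal F(y)$ be the grand potential of $H_y=H_L-\sum_iy_iA_i$, and set $\zeta=\eta/\ln^2W$. Since $\mathcal F$ is Lipschitz, $\mathcal F(y)+|y|^2/4\zeta$ has a minimizer. In this subsection and the next, brackets denote the Gibbs state of $H_y$ at that minimizer, and $S$ is its entropy. The conditions for a minimum give
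$$y_i=2\zeta\langle A_i\rangle,\qquad \chi_i\equiv-\frac{\partial^2\mathcal F}{\partial y_i^2}\le\frac1{2\zeta},\qquad \mathcal F_L\ge\langle H_L\rangle-TS-\zeta\sum_i\langle A_i\rangle^2 . \tag{31}$$
Appendix A shows that the bound on $\chi_i$ implies $\mathrm{Var}\,A_i\le C_W\varepsilon_b$. Therefore
$$\sum_i\mathrm{Var}\,A_i\le C_W\varepsilon_b^{5/2}V=o(\varepsilon_b^2)V. \tag{32}$$

Up to an error of this size, we may factorize $\langle b_q^\dagger b_q\rangle$ for $|q|\le q_1$, as well as the products in Eq. (30). Set $\rho(x)=\sum_{l\sigma}\langle\rho_{l\sigma}(x)\rangle$. The factorized sum in Eq. (30) equals $\sum'\int\langle\rho_{l\downarrow}\rangle\langle\rho_{l'\uparrow}\rangle$, again by Eq. (12). It is at most $\int\rho^2$, because all the densities are nonnegative. The density part of $\sum_i\langle A_i\rangle^2$ has the same bound.

Let $\Gamma$ be the Nambu density matrix built from $\gamma_{kk'}=\langle d_{k'}^\dagger d_k\rangle$ and $F_{kk'}=\langle d_kd_{k'}\rangle$. At fixed $\Gamma$, the entropy is largest in the Gaussian state, so $S\le S(\Gamma)=-\mathrm{Tr}\,\Gamma\ln\Gamma$. We arrive at
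$$\mathcal F_L\ge\mathrm{Tr}(e-\mu)\gamma-TS(\Gamma)-\sum_q(G_q+\zeta)|\langle b_q\rangle|^2-\frac C{\ln W}\Big(\int\rho^2+\varepsilon_b^2V\Big)-o(\varepsilon_b^2)V. \tag{33}$$

The density term is bounded in Appendix B. With $\hat e=e+\varepsilon_b$,
$$\int\rho^2\le C\eta\,\mathrm{Tr}\,\hat e\gamma+\frac C\eta\mathrm{Tr}\,\hat e\gamma^2 . \tag{34}$$
The first part enters Eq. (33) with the coefficient $\kappa=C\eta/\ln W$. We absorb it by defining $\mu'=(\mu+\kappa\varepsilon_b)/(1-\kappa)$ and $T'=T/(1-\kappa)$. Then
$$\mathcal F_L\ge(1-\kappa)\,\mathcal E(\Gamma)-\frac C{\eta\ln W}\left(\mathrm{Tr}\,\hat e\gamma^2+\varepsilon_b^2V\right)-o(\varepsilon_b^2)V, \tag{35}$$
$$\mathcal E(\Gamma)=\mathrm{Tr}(e-\mu')\gamma-T'S(\Gamma)-\sum_qG'_q|\langle b_q\rangle|^2 ,$$
for any $G'_q\ge(G_q+\zeta)/(1-\kappa)$. Since $(1-\kappa)/(G_q+\zeta)\ge G_q^{-1}-C\eta$, a suitable constant $C_1$ lets us choose
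$$\frac1{G'_0}=\Pi_L-J_0-C_1\sqrt\eta,$$
$$\frac1{G'_q}=\frac1{G'_0}+\eta-c_0\delta^4\mathbf 1(|q|>\delta\sqrt{\varepsilon_b})-C_\eta\mathbf 1(|q|>q_0)\qquad(q\ne0). \tag{36}$$

### E. Minimization over inhomogeneous states

The matrix $\Gamma$ need not be translation invariant. We compare it with a uniform state by the relative-entropy method of Refs. [19,20]. In terms of the low modes,
$$b_q=\frac1{2\sqrt V}\sum_{k+k'=q}m_{kk'}d_kd_{k'},\qquad m_{kk'}=u_{k-}\wedge u_{k'-}.$$
The Hamiltonian $H_\Delta=\sum_L(e_k-\mu')d_k^\dagger d_k-(\Delta/s)\sqrt V(b_0+b_0^\dagger)$ has quasiparticle energies $E_k=[(e_k-\mu')^2+\Delta^2s_k^2/s^2]^{1/2}$. Define
$$\Omega_W(\Delta)=\frac{\Delta^2}{s^2G'_0}-\frac1V\sum_{k\in L}\left[\frac{E_k-e_k+\mu'}2+T'\ln\left(1+e^{-E_k/T'}\right)\right]. \tag{37}$$

Measure energies in units of $\varepsilon_b$, take the limit of the theorem, and then let $W\to\infty$. The function $\Omega_W$ converges locally uniformly to $\Omega-(J_0+C_1\sqrt\eta)\Delta^2/s^2$. Both functions are convex in $\Delta^2$, and the limit grows without bound. Hence the minimizer $\Delta_W$ stays below $C\varepsilon_b$, and the minimum values converge.

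Let $\Gamma_0$ be the Nambu density matrix of $H_{\Delta_W}$ at temperature $T'$. Put
$$K_k=E_k\coth\frac{E_k}{2T'},\qquad \Pi(q)=\frac1{2V}\sum_{\substack{k+k'=q\\k,k'\in L}}\frac{|m_{kk'}|^2}{K_k+K_{k'}} .$$
We have $c\hat e_k\le K_k\le C\hat e_k$. Minimality of $\Delta_W$ gives
$$\langle b_0\rangle_{\Gamma_0}=\frac{\sqrt V\Delta_W}{sG'_0},\qquad \Pi(0)\le\frac1{G'_0}, \tag{38}$$
including the case $\Delta_W=0$.

We use Lemma 1 of Ref. [19]. If $0\le\Gamma\le1$ and $\Gamma_0=(1+e^{\mathsf h})^{-1}$ with $\mathsf h$ Hermitian, then
$$\mathrm{Tr}\big[\Gamma(\ln\Gamma-\ln\Gamma_0)+(1-\Gamma)\big(\ln(1-\Gamma)-\ln(1-\Gamma_0)\big)\big]\ge\mathrm{Tr}\big[\mathsf h\coth(\mathsf h/2)(\Gamma-\Gamma_0)^2\big].$$
The left side, multiplied by $T'/2$, is the excess of $\langle H_{\Delta_W}\rangle-T'S(\Gamma)$ over its minimum. The matrix $T'\mathsf h\coth(\mathsf h/2)$ is diagonal, with entries $K_k$.

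Let a tilde denote the deviation of an expectation value from its value in $\Gamma_0$. Expanding $|\langle b_0\rangle|^2$ with the help of Eq. (38), we obtain
$$\mathcal E(\Gamma)\ge V\Omega_W(\Delta_W)+\sum_{kk'}K_k\left(|\tilde\gamma_{kk'}|^2+|\tilde F_{kk'}|^2\right)-\sum_qG'_q|\tilde b_q|^2 . \tag{39}$$
By the Cauchy-Schwarz inequality and the antisymmetry of $\tilde F$,
$$|\tilde b_q|^2\le\Pi(q)\sum_{k+k'=q}K_k|\tilde F_{kk'}|^2 .$$
Appendix C proves that
$$\Pi(q)\le\begin{cases}\Pi(0)+o(1),&\text{all }q,\\ \Pi(0)-c_0\delta^4+o(1),&\delta\sqrt{\varepsilon_b}<|q|\le q_0,\\ C/\eta^2,&|q|>q_0 .\end{cases} \tag{40}$$
Since $1/G'_0\to\infty$ as $W\to\infty$, Eqs. (36), (38) and (40) give $G'_q\Pi(q)\le1$ for every $q$ once $W$ is large. Thus
$$\mathcal E(\Gamma)\ge V\Omega_W(\Delta_W)+c\,\mathrm{Tr}\,\hat e\tilde\gamma^2 . \tag{41}$$

The occupation numbers in $\Gamma_0$ are $\frac12[1-(e_k-\mu')/K_k]\le C\varepsilon_b^2/\hat e_k^2$. It follows that $\mathrm{Tr}\,\hat e\gamma^2\le2\,\mathrm{Tr}\,\hat e\tilde\gamma^2+C\varepsilon_b^2V$. For large $W$, the last term of Eq. (41) absorbs the corresponding error in Eq. (35), and
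$$\frac{\mathcal F_L}V\ge(1-\kappa)\,\Omega_W(\Delta_W)-\frac{C\varepsilon_b^2}{\eta\ln W}-o(\varepsilon_b^2).$$
Sending $W\to\infty$ and then $\eta\to0$ proves Eq. (24).

### F. Pressure, density and pair correlations

For $J_0=0$ we have $P\le P[J]$, so Eqs. (23) and (24) give $P=P_0+o(\varepsilon_b^2)$. The pressure is convex in $\mu$, and $P_0$ is differentiable because $\Delta_*$ is unique. The derivatives therefore converge, which completes Eq. (18).

Brackets now denote the Gibbs state of $H$ again. The variational principle gives $V^{-1}\sum_qJ_q\langle\Phi_q^\dagger\Phi_q\rangle\le P[J]-P$. By translation invariance, this means
$$J_0\langle\Phi^\dagger(0)\Phi(0)\rangle+\frac{c_0\delta^4}V\sum_{|q|>\delta\sqrt{\varepsilon_b}}\langle\Phi_q^\dagger\Phi_q\rangle\le\min\Omega-\min\left[\Omega-J_0\Delta^2/s^2\right]+o(\varepsilon_b^2). \tag{42}$$
Drop the nonnegative sum, divide by $J_0$, and let $J_0\to0$ from both sides. This gives Eq. (19) at $x=0$.

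Setting $J_0=0$ instead shows that wave numbers above $\delta\sqrt{\varepsilon_b}$ carry a weight $o(\varepsilon_b^2)$. For $|x|\le R\varepsilon_b^{-1/2}$, the correlation function therefore differs from its value at $x=0$ by at most $CR\delta\varepsilon_b^2+o(\varepsilon_b^2)$. Since $\delta$ is arbitrary, Eq. (19) follows. This completes the proof.

## V. Outlook and conclusion

We have derived the leading equation of state of the weakly attractive Rashba Fermi gas from its many-body Hamiltonian. The mean-field pressure of Ref. [6] lies between the bound (21) and the exact pressure, so it is asymptotically exact across the crossover. The Zeeman field enters the limiting pressure only through the binding energy (15).

The result differs from that for a real two-dimensional gas, where induced interactions reduce the pairing scale by a finite factor even at weak coupling [14]. No such factor appears in Eqs. (16)–(20). The reason is visible in Eq. (32): the density of collective modes is smaller than the density of atoms by a factor of order $\sqrt{\varepsilon_b}$.

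The limiting thermodynamics has a pairing transition where Eq. (17) vanishes at $\Delta=0$. Above this temperature the pair correlation is $o(\varepsilon_b^2)$. Below it, the correlation is of order $\varepsilon_b^2$ and does not decay over any fixed number of pair sizes.

We have not proved order at infinite distance for fixed $a_s$, and we have not determined the rate of convergence. The unitary regime and fields $h\ge m\lambda^2/\hbar^2$, where the ring is absent, also lie outside the theorem.

## Appendix A: Variance of the collective operators

Let $A=A_i-\langle A_i\rangle$. Denote the levels of $H_y$ by $\epsilon_a$ and their Gibbs weights by $p_a$. Put $z_{ab}=(\epsilon_b-\epsilon_a)/T$ and $M_{ab}=|A_{ab}|^2(p_a-p_b)/z_{ab}\ge0$, extended by continuity to $z_{ab}=0$. Then
$$T\chi_i=\sum M_{ab},\qquad \mathcal D\equiv\langle[A,[H_y,A]]\rangle=T\sum M_{ab}z_{ab}^2,\qquad \langle A^2\rangle=\sum M_{ab}\frac{z_{ab}}2\coth\frac{z_{ab}}2 .$$
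The inequality $z\coth z\le1+|z|$ and the Cauchy-Schwarz inequality give the standard bound [21]
$$\langle A^2\rangle\le T\chi_i+\tfrac12\sqrt{\chi_i\mathcal D}.$$
It suffices to show that $\mathcal D\le C_W\tau^2$.

Each $A_i$ is $V^{-1/2}$ times a quadratic form in $d,d^\dagger$. Its coefficient matrices have a bounded number of bounded entries in each row and column. Commutation with $A_i$ therefore maps linear fields to linear fields, and multiplies the $\ell^2$ norm of their coefficients by at most $CV^{-1/2}$. The operator norm of a linear field is at most $\sqrt2$ times this $\ell^2$ norm.

The fields $\psi_{L\sigma}(x)$ and $\psi_{l\sigma}(x)$ have $\ell^2$ norm at most $C\sqrt\tau$. Hence the $j$-fold commutators of $A_i$ with $B_L(x)$ or $\rho_{l\sigma}(x)$ have norm at most $C\tau V^{-j/2}$, for $j=0,1,2$. We apply this to the three parts of $H_y$.

1. The kinetic term is the integral of a product of two linear fields, with norms at most $C\sqrt\tau$ and $C\tau^{3/2}$. It contributes at most $C\tau^2$.
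2. The interaction gives terms $\sum_qG_qX_q^\dagger Y_q$, where $X$ and $Y$ are commutators of $B_L$ whose orders add up to 2. By Parseval's identity, each is at most $CV\sup_x\|X(x)\|\sup_x\|Y(x)\|\le C\tau^2$.
3. For the source term, Eq. (31) and Parseval's identity give $|y|\le C_W\tau\sqrt V$. Likewise, $\sum_j\langle[A_i,[A_j,A_i]]\rangle^2\le C_W\tau^2/V$. The contribution is at most $C_W\tau^2$.

With $\chi_i\le1/2\zeta$, we conclude that $\mathrm{Var}\,A_i\le C_W\varepsilon_b$.

## Appendix B: Bound on the density

We first follow Rumin's argument [22]. Let $0\le\gamma'\le m$ be a one-body matrix on the low modes, with spatial density $\rho'$. Let $\rho'_y$ be the density of its restriction to the modes with $\hat e_k>y$. There are at most $CyV$ modes with $\hat e_k\le y$, so the triangle inequality gives $\sqrt{\rho'}\le\sqrt{\rho'_y}+\sqrt{Cmy}$. Therefore
$$\mathrm{Tr}\,\hat e\gamma'=\int dx\int_0^\infty dy\,\rho'_y\ge\int dx\int_0^\infty dy\,\big(\sqrt{\rho'}-\sqrt{Cmy}\big)_+^2=\frac1{6Cm}\int\rho'^2 .$$

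The function $\rho$ of Sec. IV D is the density of the matrix $\bar\gamma$ obtained from $\gamma$ by deleting all entries between different sectors. This matrix obeys $0\le\bar\gamma\le1$, $\mathrm{Tr}\,\hat e\bar\gamma=\mathrm{Tr}\,\hat e\gamma$ and $\mathrm{Tr}\,\hat e\bar\gamma^2\le\mathrm{Tr}\,\hat e\gamma^2$.

Write $\bar\gamma=\min(\bar\gamma,\eta)+(\bar\gamma-\eta)_+$. Apply the bound above with $m=\eta$ to the first part and with $m=1$ to the second. Since $(\bar\gamma-\eta)_+\le\bar\gamma^2/\eta$, Eq. (34) follows.

## Appendix C: Pair susceptibility at nonzero momentum

Write $K=K_k$ and $K'=K_{q-k}$, with the convention $K_k=\infty$ outside $L$. On $L$ we have $|m_{kk'}|^2\le s^2+o(1)$ and $|m_{k,-k}|^2=s^2+o(1)$. Thus
$$\Pi(0)-\Pi(q)\ge\frac{s^2}2\int_k\left[\frac1{4K}+\frac1{4K'}-\frac1{K+K'}\right]-o(1).$$
The bracket equals $(K-K')^2/[4KK'(K+K')]$. It is nonnegative, which proves the first line of Eq. (40). It also increases with $K'$ when $K'\ge K$.

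For the second line, choose $C_0$ so large that, for $e\ge C_0\varepsilon_b$, the function $E\coth(E/2T')$ with $E=[(e-\mu')^2+\Delta_W^2]^{1/2}$ has slope at least $1/2$. On $L$, the quantity $K_k$ agrees with this function of $e_k$ up to $o(\varepsilon_b)$.

Consider the shell $C_0\varepsilon_b\le e_k\le2C_0\varepsilon_b$. Put $v=(r-1,k_z)$ and $\bar q=(s\,q\cdot n_\varphi,\,q_z)$, where $\varphi$ is the azimuth of $k$. For $|q|\le q_0$, Eq. (4) gives
$$e_{q-k}=e_k-v\cdot\bar q+\tfrac12|\bar q|^2+o(\varepsilon_b).$$
Half of the azimuths have $|\bar q|^2\ge s^2|q|^2/2$. For each of them, half of the directions of $v$ have $v\cdot\bar q\le0$.

If $|q|>\delta\sqrt{\varepsilon_b}$, there is consequently a set of volume at least $c\varepsilon_b$ on which $K\le C\varepsilon_b$ and $K'-K\ge c\delta^2\varepsilon_b$. The bracket is at least $c\delta^4/\varepsilon_b$ on this set. This proves the second line and defines $c_0$. Only upper bounds on $|\mu'|/\varepsilon_b$, $T'/\varepsilon_b$ and $\Delta_W/\varepsilon_b$ were used. Hence $c_0$ is independent of $\eta$, $W$ and $J_0$, and is uniform as $T/\varepsilon_b\to0$.

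For the third line, group the pairs dyadically according to $\max(e_k,e_{q-k})$. Use the energies $\omega=2^{-j}\tau$, stopping at the first one below $\varepsilon_b$. In each group $K+K'\ge c\omega$, so Eq. (11) gives
$$\Pi(q)\le C\sum_\omega\left(\frac{\sqrt\omega}{|q|}+\omega^{1/4}\right)\le C\left(\frac{\sqrt\tau}{|q|}+\tau^{1/4}\right).$$
For $|q|>q_0$ this is at most $C/\eta^2$.
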